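\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{problem}{Problem}
\newtheorem*{remark}{Remark}

\newcommand{\pI}{\mathcal{P}_1}
\newcommand{\pII}{\mathcal{P}_2}
\newcommand{\EL}{\mathit{EL}}
\newcommand{\AEG}{\mathit{AE}}
\newcommand{\AEsup}{\overline{\mathit{AE}}}
\newcommand{\AEinf}{\underline{\mathit{AE}}}
\newcommand{\MPsup}{\overline{\mathit{MP}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cls}[1]{\textsf{#1}}
\newcommand{\sinit}{s_{\mathsf{init}}}

\title{Average-energy games: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In an average-energy game, two players build an infinite path in a weighted
graph and compete over the long-run average of the accumulated weight. It is
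known that both players have memoryless optimal strategies, that the winner
can be decided in $\cls{NP}\cap\cls{coNP}$ (in polynomial time if there is
only one player), and that these games are at least as hard as mean-payoff
games.

We give a short, self-contained proof of these results. It rests on one
elementary lemma: summing the Bellman inequalities of a discounted game bounds
the average-energy of \emph{every} play consistent with a greedy strategy.
This removes both the separate analysis of one-player games, on which earlier
proofs rely, and the lifting theorem from one player to two.
\end{abstract}

\section{Introduction}

\paragraph{Quantitative games.}
A controller interacting with a hostile environment can be modeled as a player
in a zero-sum game on a finite graph, whose edge weights record the production
or consumption of a resource. Two questions arise for each way of evaluating
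plays: how much memory the players need, and how hard it is to find the
winner. For the mean-payoff, the classical answers are that no memory is
needed~\cite{EM79} and that the problem lies in
$\cls{NP}\cap\cls{coNP}$~\cite{GKK88,ZP96}.

\paragraph{Average-energy games.}
The \emph{average-energy} ($\AEG$) of a play measures the average \emph{level}
of the resource, whereas the mean-payoff measures its average \emph{change}.
It goes back to Thuijsman and Vrieze~\cite{TV87}, who called it total reward.
The main result of Bouyer, Markey, Randour, Larsen and
Laursen~\cite[Sect.~3]{BMRLL15} is that the two classical answers remain valid
for this payoff. The difficulty is that energy levels are unbounded and depend
on the order of the weights, so the cycles of a play cannot be freely
rearranged.

\paragraph{Contributions.}
We reprove this result in full. Table~\ref{tab:proofs} compares our route with
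the earlier ones.

A) We show that the solution of a discounted Bellman equation bounds, up to a
small error, the average-energy of all plays consistent with a greedy strategy
(Lem.~\ref{lem:key}). The proof sums one inequality twice, first along short
paths and then along the play. This is the only new ingredient.

B) Letting the discount rate vanish gives memoryless determinacy
(Thm.~\ref{thm:det}), for both players and for both the $\limsup$ and the
$\liminf$ payoff. Apart from the lemma, this uses only the contraction
principle and the extraction of a convergent subsequence.

C) The same lemma gives an explicit rate at which greedy strategies are
optimal (Lem.~\ref{lem:rate}). Membership in $\cls{NP}\cap\cls{coNP}$
(Thm.~\ref{thm:np}) and, for one player, in $\cls{P}$ (Thm.~\ref{thm:one})
then follow by standard arguments, which we include. For completeness we also
verify the known reduction from mean-payoff games (Thm.~\ref{thm:mp}).

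We do not revisit the variants with bounds on the energy that are studied in
the later sections of~\cite{BMRLL15}.

\begin{table}[t]
\centering\small
\begin{tabular}{@{}lll@{}}
\toprule
Proof & Opponents with memory & Two-player determinacy\\
\midrule
\cite{BMRLL15} & one-player theorem, by cycle decomposition
  & lifting theorem of~\cite{GZ05}\\
\cite{BEGM15} & one-player theorem, by linear programming
  & approximation by discounted games\\
\cite{BEGM17} & one-player theorem, by cutting sequences
  & discounted estimates on lassos\\
\midrule
here & Lem.~\ref{lem:key} & Lem.~\ref{lem:key}\\
\bottomrule
\end{tabular}
\caption{The two tasks in a proof of memoryless determinacy, and the tools
used for each.}
\label{tab:proofs}
\end{table}

\paragraph{Related work.}
Bouyer \textit{et~al.}~\cite{BMRLL15} first turn any play of a one-player game
into a lasso that is at least as good. They pass to two players through a
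theorem of Gimbert and Zielonka~\cite{GZ05}, and obtain their complexity
bounds from a separate search for optimal zero cycles in layered graphs.

The closest work is that of Boros, Elbassioni, Gurvich and Makino, who treat
stochastic games in~\cite{BEGM15} and a hierarchy of payoffs containing the
average-energy in~\cite{BEGM17}. The idea of solving these games through
discounted ones is already there, and our Lem.~\ref{lem:rate} is, up to the
constant, a case of their results~\cite[Thm.~1 and Sect.~4]{BEGM17}. They use
discounting to compare memoryless strategies with one another, and then need
a second theorem stating that a memoryless strategy admits a memoryless best
response. Lem.~\ref{lem:key} replaces both parts, in the deterministic setting
considered here. They also remark that memoryless determinacy can be derived
from the general criterion of~\cite{GZ04}. We use no such criterion.

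The remaining ingredients are classical. The discounted equation is
Shapley's~\cite{Sha53}, and the vanishing-discount argument follows
Blackwell~\cite{Bla62}. Reweighting edges by a potential is familiar
from~\cite{GKK88}, and optimality equations for averaged partial sums were
studied in~\cite{DM68,TV98}. Fixing the discount by a separation bound on the
values is due to Zwick and Paterson~\cite{ZP96}, and using the discounted
values as a unique certificate to Jurdzi\'nski~\cite{Jur98}.

\section{Preliminaries}

\paragraph{Graph games.}
A \emph{game} $G=(S_1,S_2,E,w)$ consists of a finite set of states
$S=S_1\uplus S_2$, a set of edges $E\subseteq S\times S$ in which every state
has a successor, and weights $w\colon E\to\mathbb{Z}$. Player $\mathcal{P}_i$
chooses the successor at the states of $S_i$. The game is \emph{one-player} if
$S_1$ or $S_2$ is empty. We write $n=|S|$ and
$W=\max(1,\max_{e\in E}|w(e)|)$. A \emph{play} is an infinite path. A cycle is
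\emph{simple} if it repeats no state other than its endpoint, so it has at
most $n$ edges.

\paragraph{Payoffs of plays.}
The \emph{energy level} $\EL(\rho)$ of a finite path $\rho$ is the sum of its
weights. For a play $\pi=s_0s_1\ldots$, let $e_k=\EL(s_0\ldots s_k)$, so that
$e_0=0$. The \emph{mean-payoff} and the two versions of the
\emph{average-energy} of $\pi$ are
\[
\MPsup(\pi)=\limsup_{m\to\infty}\frac{e_m}{m},\qquad
\AEsup(\pi)=\limsup_{m\to\infty}\frac1m\sum_{k=1}^m e_k,\qquad
\AEinf(\pi)=\liminf_{m\to\infty}\frac1m\sum_{k=1}^m e_k .
\]

\paragraph{Strategies.}
A \emph{strategy} of $\mathcal{P}_i$ selects a successor for each finite path
ending in $S_i$. It is \emph{memoryless} if this choice depends only on the
last state. Its \emph{outcomes} from $s$ are the plays starting in $s$ that
obey all its choices.

\paragraph{Game values.}
Player $\pI$ minimizes and $\pII$ maximizes. Let $c\in[-\infty,+\infty]$. A
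strategy of $\pI$ \emph{guarantees} $c$ from $s$ if all its outcomes from $s$
satisfy $\AEsup\le c$. A strategy of $\pII$ \emph{guarantees} $c$ from $s$ if
all its outcomes from $s$ satisfy $\AEinf\ge c$. Playing two strategies
against each other shows that any guarantee of $\pI$ is at least any guarantee
of $\pII$. If both players can guarantee the same $c$, we call it the
\emph{value} $v(s)$ and call their strategies \emph{optimal} from~$s$. Each
player is held here to the less favorable version of the payoff, so our
results apply to both $\AEsup$ and $\AEinf$.

\section{Average-Energy}

Our aim is to solve the following problem, in which numbers are written in
binary.

\begin{problem}[$\AEG$]
The input is a game, a state $\sinit$ and a threshold $t\in\mathbb{Q}$. The
question is whether $\pI$ can guarantee $t$ from $\sinit$.
\end{problem}

\subsection{Relation with discounted games}

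For $0<\eps\le1$, consider the following equation in $x\in\mathbb{R}^S$:
\begin{equation}\label{eq:bellman}
(1+\eps)\,x(s)=
\begin{cases}
\min_{(s,s')\in E}\,\bigl(w(s,s')+x(s')\bigr)&\text{if }s\in S_1,\\[2pt]
\max_{(s,s')\in E}\,\bigl(w(s,s')+x(s')\bigr)&\text{if }s\in S_2.
\end{cases}
\end{equation}
After division by $1+\eps$, the right-hand side is a contraction for the
maximum norm. Hence there is a unique solution $x_\eps$. Taking norms gives
$(1+\eps)\|x_\eps\|\le W+\|x_\eps\|$, that is,
\begin{equation}\label{eq:norm}
\eps\,\|x_\eps\|\le W .
\end{equation}
The \emph{greedy} strategies $\sigma_1^\eps$ and $\sigma_2^\eps$ are the
memoryless strategies that choose a successor attaining the minimum,
respectively the maximum, in~\eqref{eq:bellman}. Ties are broken by a fixed
order on $S$.

\paragraph{Illustration.}
Take two states $a,b$, with $w(a,b)=1$, $w(b,a)=-1$ and $w(a,a)=0$. Both
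simple cycles have energy level zero. Yet from $a$, repeating the self-loop
gives average-energy $0$ and repeating the other cycle gives $1/2$. The
equation tells them apart: $x_\eps(a)=0$ if $a\in S_1$, and
$x_\eps(a)=1/(2+\eps)$ if $a\in S_2$.

\subsection{A useful property of greedy strategies}

The idea is to follow the sum of the current energy level and the current
value of $x_\eps$. When $\pI$ plays greedily, this sum never rises much above
its initial value. So whenever the energy is high, $x_\eps$ is negative, and
the equation then forces the sum to decrease in proportion to the excess of
energy. Such excesses therefore cannot persist on average.

\begin{lemma}[\textbf{Greedy guarantee}]\label{lem:key}
Let $s_0\in S$, $t\in\mathbb{R}$ and $0<\eps\le 1$. Assume that
$\delta:=\eps n\,(|t|+2nW)<1$.
\begin{enumerate}
\item If $x_\eps(s_0)\le t$, then $\sigma_1^\eps$ guarantees $t+\delta$ from
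$s_0$.
\item If $x_\eps(s_0)\ge t$, then $\sigma_2^\eps$ guarantees $t-\delta$ from
$s_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Negating the weights and exchanging the players negates $x_\eps$, so it
suffices to prove the first claim. Write $x=x_\eps$ and $M=t+\delta$. Delete
the edges leaving $S_1$ that $\sigma_1^\eps$ does not choose, and let $H$ be
the part of the remaining graph that is reachable from $s_0$.
By~\eqref{eq:bellman}, every edge $(s,s')$ of $H$ satisfies
\begin{equation}\label{eq:edge}
w(s,s')+x(s')-x(s)\le\eps\,x(s).
\end{equation}
Let $\pi=s_0s_1\ldots$ be any play in $H$, with energy levels $e_k$.

\smallskip\noindent\emph{Summing along short paths.}
By~\eqref{eq:norm} and~\eqref{eq:edge}, $x$ increases by at most $2W$ along an
edge of $H$. Each state of $H$ is fewer than $n$ steps from $s_0$, so
$x\le|t|+2nW$ on $H$, and the right-hand side of~\eqref{eq:edge} is at most
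$\delta/n$. Thus every path $\rho$ of $H$ from $s$ to $s'$ with at most $n$
edges satisfies
\[
\EL(\rho)+x(s')-x(s)\le\delta .
\]
In particular, the energy level of a simple cycle of $H$ is an integer
smaller than $1$, hence at most $0$. Erasing simple cycles from
$s_0\ldots s_k$ therefore does not lower its energy level, and eventually
leaves a path from $s_0$ to $s_k$ with fewer than $n$ edges. Consequently,
\begin{equation}\label{eq:ceiling}
e_k+x(s_k)\le x(s_0)+\delta\le M\qquad\text{for all }k\ge0 .
\end{equation}

\smallskip\noindent\emph{Summing along the play.}
Substituting~\eqref{eq:ceiling} into the right-hand side of~\eqref{eq:edge}
gives
\[
w(s_k,s_{k+1})+x(s_{k+1})-x(s_k)\le-\eps\,(e_k-M).
\]
Let $D_m=\sum_{k=0}^{m-1}(e_k-M)$. Summing over $k<m$ yields
$e_m+x(s_m)-x(s_0)\le-\eps D_m$. With $C=2\|x\|+|M|$, we obtain
\[
D_{m+1}=D_m+e_m-M\le(1-\eps)D_m+C .
\]
Since $D_0=0$, induction gives $D_m\le C/\eps$ for all $m$. Dividing by $m$
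and letting $m\to\infty$ shows that $\AEsup(\pi)\le M$.
\end{proof}

\subsection{Two-player games}

\paragraph{Memoryless determinacy.}
For a fixed $t$, the error $\delta$ vanishes with $\eps$. As there are only
finitely many memoryless strategies, we can pass to the limit.

\begin{theorem}\label{thm:det}
In an average-energy game, every state has a value, and each player has a
memoryless strategy that is optimal from all states. Each value is either
infinite or a fraction in $[-nW,nW]$ with denominator at most $n$.
\end{theorem}

\begin{proof}
Choose a sequence $\eps\to0$ along which $(\sigma_1^\eps,\sigma_2^\eps)$ is a
constant pair $(\sigma_1,\sigma_2)$ and $x_\eps$ converges to some $v$ in the
compact space $[-\infty,+\infty]^S$. Fix a state $s$ and a real $t>v(s)$.
Along the sequence, eventually $x_\eps(s)\le t$, and $\delta\to0$. By
Lem.~\ref{lem:key}, $\sigma_1$ guarantees $t$ from $s$. This holds for every
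real $t>v(s)$, so $\sigma_1$ guarantees $v(s)$. Symmetrically, $\sigma_2$
guarantees $v(s)$.

In particular, $v(s)$ is the average-energy of the common outcome of
$\sigma_1$ and $\sigma_2$ from~$s$. This play closes a simple cycle, of length
$\ell\le n$, within $n$ steps and then repeats it forever. If the cycle has
nonzero energy level, $v(s)$ is infinite, with the same sign. Otherwise the
energy levels of the play are integers in $[-nW,nW]$ that eventually repeat
with period $\ell$, and $v(s)$ is their mean over one period.
\end{proof}

\paragraph{Solving average-energy games.}
Since distinct values are well separated, one explicit rate suffices.

\begin{lemma}[\textbf{Explicit rate}]\label{lem:rate}
For $\eps=1/(9n^4W)$, both greedy strategies are optimal from all states.
\end{lemma}

\begin{proof}
Fix a state $s$. Let $a$ be its value in the game where $\pI$ may only use the
edges of $\sigma_1^\eps$, and $b$ its value in the game where $\pII$ may only
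use those of $\sigma_2^\eps$. By Thm.~\ref{thm:det} applied to these two
games, $a$ and $b$ are the best guarantees of $\sigma_1^\eps$ and
$\sigma_2^\eps$ from $s$. So $b\le a$, and we must show equality.

Suppose that $b<a$. Finite values lie in $[-nW,nW]$, and distinct ones differ
by at least $1/n^2$. Hence some $t\in[-2nW,2nW]$ lies between $b$ and $a$, at
distance at least $1/(2n^2)$ from both. For this $t$ we have
$\delta\le4n^2W\eps<1/(2n^2)$. By Lem.~\ref{lem:key}, either $\sigma_1^\eps$
guarantees $t+\delta<a$, or $\sigma_2^\eps$ guarantees $t-\delta>b$. Both are
impossible.
\end{proof}

\emph{From now on, $\eps=1/(9n^4W)$.} Given $x_\eps$, we can compute the
greedy strategies in polynomial time. We can then read $v(\sinit)$ from their
common outcome, as in the proof of Thm.~\ref{thm:det}, and answer the $\AEG$
problem by testing whether $v(\sinit)\le t$. It only remains to find $x_\eps$.

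\begin{theorem}\label{thm:np}
With two players, the $\AEG$ problem belongs to $\cls{UP}\cap\cls{coUP}$, and
hence to $\cls{NP}\cap\cls{coNP}$.
\end{theorem}

\begin{proof}
Let $\sigma(s)$ be the greedy successor of $s$. The vector $x_\eps$ solves the
linear system $(1+\eps)x(s)-x(\sigma(s))=w(s,\sigma(s))$ for $s\in S$, whose
matrix is strictly diagonally dominant and thus invertible. By Cramer's rule,
$x_\eps$ is rational and has polynomial bit size. Guess it in lowest terms,
check~\eqref{eq:bellman}, and answer as above. Exactly one guess passes the
check, whether the answer is positive or negative.
\end{proof}

\begin{remark}
The vector $x_\eps$ is the value of the discounted game with discount factor
$\beta=1/(1+\eps)$ and weights $\beta w$. A recent preprint of Lu, Xiao and
Fang~\cite[Thm.~2]{LXF26}, building on work of OpenAI, computes optimal
memoryless strategies of such games in polynomial time, for any rational
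$\beta\in(0,1)$. Combined with Lem.~\ref{lem:rate}, or with the reduction
of~\cite{BEGM17}, it places the two-player $\AEG$ problem in $\cls{P}$. None
of our proofs depends on that result.
\end{remark}

\paragraph{Complexity lower bound.}
The mean-payoff problem is defined like the $\AEG$ problem, with $\MPsup$ in
place of $\AEsup$. The following construction is that of~\cite{BMRLL15}.

\begin{theorem}\label{thm:mp}
There is a polynomial-time reduction from the mean-payoff problem to the
$\AEG$ problem.
\end{theorem}

\begin{proof}
Subdivide each edge $e$ by a fresh state, and give its two halves the weights
$2w(e)$ and $-2w(e)$. Fresh states offer no choice, so plays and strategies of
the two games correspond. A play $\pi$ with weights $w_0,w_1,\ldots$ becomes a
play $\pi'$ with energy levels $2w_0,0,2w_1,0,\ldots$ after its successive
steps. The mean of the first $m$ of these is
$\frac2m\sum_{j<\lceil m/2\rceil}w_j$. Hence $\AEsup(\pi')=\MPsup(\pi)$, and
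the threshold can be kept unchanged.
\end{proof}

\subsection{One-player games}

\paragraph{Memoryless determinacy.}
This is a special case of Thm.~\ref{thm:det}.

\paragraph{Polynomial-time algorithm.}
With a single player, Eq.~\eqref{eq:bellman} is solved by the usual linear
program for discounted problems (see~\cite{Put94}).

\begin{theorem}\label{thm:one}
With one player, the values and an optimal memoryless strategy can be computed
in polynomial time. In particular, the $\AEG$ problem for such games belongs
to $\cls{P}$.
\end{theorem}

\begin{proof}
By symmetry, assume that $S_2=\emptyset$. Consider the program
\[
\text{maximize }\sum_{s\in S}y(s)\quad\text{subject to}\quad
(1+\eps)\,y(s)\le w(s,s')+y(s')\ \text{ for all }(s,s')\in E .
\]
The vector $x_\eps$ is feasible. Let $y$ be any feasible vector, let
$d=y-x_\eps$, and let $s$ maximize $d$. The constraint for the greedy edge
$(s,s')$ is tight for $x_\eps$, so $(1+\eps)d(s)\le d(s')\le d(s)$. Thus
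$d\le0$, and $x_\eps$ is the unique optimum. As rational linear programs are
solvable in polynomial time~\cite{Kha79}, we can compute $x_\eps$, and
Lem.~\ref{lem:rate} concludes.
\end{proof}

\end{document}
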